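\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dvol}{dvol}
\DeclareMathOperator{\Ric}{Ric}
\newcommand{\oX}{\overline{X}}
\newcommand{\lp}{\langle}
\newcommand{\rp}{\rangle}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\spp}{\sigma_{\mathrm{pp}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Fractional GJMS operators of order between two and four]{A second-order approach to fractional GJMS operators of order between two and four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the extension theorem, the positivity theorem and the strong maximum principle of Case and Chang for the fractional GJMS operators $P_{2\gamma}$, $\gamma\in(1,2)$. One barrier shows that if the boundary has nonnegative scalar curvature, then $Q_{2\gamma}<0$ wherever the scalar curvature vanishes. This yields the strong maximum principle. Positivity follows from a two-point gradient estimate and one divergence inequality, valid in all dimensions. We need no continuity method in the spectral parameter, no degenerate Hopf lemma, and no unique continuation for Einstein metrics.
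\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

Graham and Zworski~\cite{GZ} used scattering theory on a Poincar\'e--Einstein manifold to define conformally covariant versions $P_{2\gamma}$ of $(-\Delta)^\gamma$ on its boundary, together with curvatures $Q_{2\gamma}$. For $\gamma<1$ these operators are Dirichlet-to-Neumann maps of second-order equations~\cite{CS,CG}, and the maximum principle is readily available. For $\gamma\in(1,2)$ they behave more like the Paneitz operator. Case and Chang~\cite[Theorems~1.1--1.3]{CC} proved three basic theorems in this range. The purpose of this article is to prove them more simply, by working directly with the Einstein metric.

Throughout, $(X^{n+1},M^n,g_+)$ is a connected Poincar\'e--Einstein manifold with $n\geq3$, $h$ is a representative of its conformal boundary, and $r$ is the geodesic defining function of $h$. We write $\spp$ for the set of $L^2$-eigenvalues of $-\Delta_{g_+}$, and we fix
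\[ \gamma\in(1,2), \qquad a=\frac n2-\gamma, \qquad m=3-2\gamma, \qquad d_\gamma=2^{2\gamma}\frac{\Gamma(\gamma)}{\Gamma(-\gamma)}>0 . \]

The first theorem carries R.~Yang's extension~\cite{Yang} over to the curved setting. In it, $\Delta_\phi$ and $L_{4,\phi}^m$ are the weighted Laplacian and the weighted Paneitz operator of $(\oX,r^2g_+,r^m\dvol,m-1)$.

\begin{thm}
\label{thm:extension}
Assume $\frac{n^2}{4}-\gamma^2\notin\spp$, so that $P_{2\gamma}$ is defined. Let $u$ solve the Poisson problem~\eqref{eqn:poisson} with datum $f\in C^\infty(M)$. Then $U=r^{-a}u$ solves
\begin{equation}
\label{eqn:bvp}
L_{4,\phi}^mU=0 \text{ in $X$}, \qquad U|_M=f, \qquad \lim_{r\to0}r^m\partial_rU=0,
\end{equation}
and
\begin{equation}
\label{eqn:dtn}
P_{2\gamma}f=\frac{d_\gamma}{8\gamma(\gamma-1)}\lim_{r\to0}r^m\partial_r\Delta_\phi U .
\end{equation}
It is the only solution of~\eqref{eqn:bvp} if and only if $\frac{n^2}{4}-(2-\gamma)^2\notin\spp$.
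\end{thm}

Solutions of~\eqref{eqn:bvp} are taken in $C^\infty(X)\cap C^0(\oX)$, with the limit uniform on $M$. The formulation in~\cite{CC} presupposes uniqueness, and our last sentence says exactly when it holds; compare~\cite[Section~4]{Case17}. If $R_h\geq0$, then $-\Delta_{g_+}$ has no spectrum below $n^2/4$ by a theorem of Lee~\cite{Lee}, so both spectral conditions are satisfied.

The other two theorems are fractional counterparts of results of Gursky~\cite{Gursky}, Xu--Yang~\cite{XY} and Gursky--Malchiodi~\cite{GM} on the Paneitz operator.

\begin{thm}
\label{thm:positive}
If $\gamma\leq n/2$, $R_h\geq0$ and $Q_{2\gamma}\geq0$, then $P_{2\gamma}\geq0$. Its kernel is the space of constants when $Q_{2\gamma}\equiv0$ or $n=2\gamma=3$, and is trivial otherwise.
\end{thm}

\begin{thm}
\label{thm:maximum}
Let $\gamma<n/2$, $R_h\geq0$, $Q_{2\gamma}\geq0$ and $Q_{2\gamma}\not\equiv0$. If $f\in C^\infty(M)$ is not identically zero and $P_{2\gamma}f\geq0$, then $f>0$, and the metric $f^{\frac{4}{n-2\gamma}}h$ has $R>0$ and $Q_{2\gamma}\geq0$.
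\end{thm}

Most of the difficulty lies in these two theorems, and the only proofs we know of are those in~\cite{CC}. Both start from the positivity of the scalar curvature of the adapted compactification. This is obtained by a continuity method in the spectral parameter; see~\cite{ChangGe,WZ} for later treatments. A Hopf lemma for degenerate operators then gives $R_h>0$, unless $R_h\equiv Q_{2\gamma}\equiv0$. For Theorem~\ref{thm:positive} that case is excluded by expanding $g_+$ to order $2n$ and invoking boundary regularity~\cite{CDLS} and unique continuation~\cite{Biquard} for Einstein metrics. Finally, the energy of the weighted Paneitz operator is estimated in two separate ranges of $(n,\gamma)$.

We replace this chain with three direct arguments.
\begin{enumerate}
\item A barrier shows that if $R_h\geq0$, then $Q_{2\gamma}<0$ at every zero of $R_h$ (Proposition~\ref{prop:barrier}). The scalar-flat case needs no separate treatment, and Theorem~\ref{thm:maximum} needs no other information about the interior.
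\item The same barrier and the second variation of arclength give a gradient bound for the adapted defining function, at the given value of $\gamma$ (Proposition~\ref{prop:gradient}).
\item An explicit vector field has nonnegative divergence (Lemma~\ref{lem:divergence}), and computing its flux proves Theorem~\ref{thm:positive}. No fourth-order operator appears.
\end{enumerate}

Several of the ingredients are due to others. Our barrier is a perturbation of the supersolution that Guillarmou and Qing~\cite{GQ} built from Lee's eigenfunction~\cite{Lee} to treat $\gamma<1$. For $\gamma\in(1,2)$ and constant $R_h$, related comparisons were used by Wang~\cite{Wang} to bound $Q_{2\gamma}$ from below and by Zhou~\cite{Zhou} to bound it from above. The latter work, which includes $R_h\equiv0$, is the closest to~(1). The bound in~(2) is equivalent to~\cite[Proposition~6.4]{CC}, and two-point functions are a standard tool for gradient estimates; see~\cite{AX}. The vector field in~(3) uses Gursky's idea~\cite{Gursky}, also followed in~\cite{CC}, of combining the Bochner formula with division by the scalar curvature. The deformation that deduces Theorem~\ref{thm:maximum} from~(1) is that of Gursky and Malchiodi~\cite{GM}. For Theorem~\ref{thm:extension} we keep the factorization used in~\cite{CC}, but read~\eqref{eqn:dtn} directly from the expansion of $U$ and supply a proof of uniqueness.

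Section~\ref{sec:scattering} lists the facts that we quote from scattering theory. Section~\ref{sec:extension} proves Theorem~\ref{thm:extension} and is not used afterwards. Section~\ref{sec:adapted} contains~(1) and~(2), and Section~\ref{sec:positivity} contains~(3) and the proofs of Theorems~\ref{thm:positive} and~\ref{thm:maximum}.

\section{Background from scattering theory}
\label{sec:scattering}

As in~\cite{CC}, Poincar\'e--Einstein means that $X$ is the interior of a compact manifold $\oX$ with boundary $M$, that $\Ric(g_+)=-ng_+$, and that $g_+$ is smoothly conformally compact. Near $M$ we have $g_+=r^{-2}(dr^2+h_r)$, and we extend $r$ to a smooth positive function on $X$. Unmarked operators and norms are those of $g_+$. Error terms $O(r^k)$ keep their order when differentiated by $r\partial_r$ or along $M$.

Put $J=R_h/(2(n-1))$. By~\cite{FG12}, $h_r=h+O(r^2)$ and $\dvol_{h_r}=(1-\frac12Jr^2+O(r^4))\dvol_h$. Hence
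\begin{equation}
\label{eqn:laplacian}
\Delta=(r\partial_r)^2-\left(n+Jr^2+O(r^4)\right)r\partial_r+r^2\Delta_{h_r} .
\end{equation}

Write $D_k=\Delta+k(n-k)$. If $a(n-a)=\frac{n^2}{4}-\gamma^2\notin\spp$, then by~\cite{GZ,MM} each $f\in C^\infty(M)$ determines a unique solution of
\begin{equation}
\label{eqn:poisson}
D_au=0, \qquad u=r^aF+r^{n-a}G, \qquad F,G\in C^\infty(\oX), \quad F|_M=f .
\end{equation}
When $2\gamma=3$, one takes $F$ to have no $r^3$ term. By definition $P_{2\gamma}f=d_\gamma G|_M$. Substituting in~\eqref{eqn:laplacian} gives
\begin{equation}
\label{eqn:expansion}
r^{-a}u=f+\frac{\Delta_hf-aJf}{4(\gamma-1)}r^2+\frac{P_{2\gamma}f}{d_\gamma}r^{2\gamma}+O(r^4) .
\end{equation}
The operator belonging to $e^{2\sigma}h$ is $e^{-(n-a)\sigma}\circ P_{2\gamma}\circ e^{a\sigma}$. The curvature $Q_{2\gamma}$ is defined by $P_{2\gamma}1=aQ_{2\gamma}$, and by continuation in $\gamma$ when $a=0$. In that case, which is $n=2\gamma=3$, Fefferman and Graham~\cite{FG02} showed that there is a function $w$ with
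\begin{equation}
\label{eqn:fg}
\Delta w=-n, \qquad w=\log r-\tfrac12Jr^2+d_{3/2}^{-1}Q_3r^3+O(r^4) .
\end{equation}

We also use Lee's eigenfunction~\cite{Lee}, which solves the Poisson problem for $D_{-1}$ with datum $1$. Its nonlocal and logarithmic terms begin at relative order $n+2$~\cite{GZ}, so~\eqref{eqn:laplacian} gives
\begin{equation}
\label{eqn:V}
\Delta V=(n+1)V, \qquad V=r^{-1}\Bigl(1+\frac{J}{2n}r^2+O(r^4)\Bigr) .
\end{equation}

\section{The weighted Paneitz operator and the extension problem}
\label{sec:extension}

On a smooth metric measure space $(X^{n+1},g,v^m\dvol,m-1)$, let $\delta_\phi$ be the divergence for the measure $v^m\dvol_g$ and let $\Delta_\phi=\delta_\phi d$. Following~\cite{Case12}, and computing with $g$, set
\begin{align*}
J_\phi&=\tfrac{1}{2(m+n)}\left(R-2mv^{-1}\Delta v-m(m-1)v^{-2}(|\nabla v|^2-1)\right),\\
P_\phi&=\tfrac{1}{m+n-1}\left(\Ric-mv^{-1}\nabla^2v-J_\phi g\right),\\
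Q_\phi&=-\Delta_\phi J_\phi-2|P_\phi|^2-\tfrac2m(J_\phi-\tr P_\phi)^2+\tfrac{m+n+1}{2}J_\phi^2,\\
L_{4,\phi}^m&=\Delta_\phi^2+\delta_\phi\left(4P_\phi-(m+n-1)J_\phi g\right)d+\tfrac{m+n-3}{2}Q_\phi ,
\end{align*}
omitting the term with $2/m$ if $m=0$. Note that $m+n-3=2a$. Replacing $(g,v)$ by $(e^{2\sigma}g,e^\sigma v)$ changes $L_{4,\phi}^m$ to $e^{-(a+4)\sigma}\circ L_{4,\phi}^m\circ e^{a\sigma}$~\cite{Case12}.

\begin{proof}[Proof of Theorem~\ref{thm:extension}]
For $(g,v)=(g_+,1)$ we have $J_\phi=\frac{m-n-1}{2}$ and $P_\phi=-\frac12g_+$, so the weighted Paneitz operator is
\[ \Delta^2+2\bigl((a+1)(n-a-1)-1\bigr)\Delta+a(n-a)(a+2)(n-a-2)=D_{a+2}D_a . \]
For $(g,v)=(r^2g_+,r)$ it follows that $L_{4,\phi}^mU=r^{-a-4}D_{a+2}D_a(r^aU)$. With~\eqref{eqn:expansion} and $m>-1$, this shows that $U=r^{-a}u$ solves~\eqref{eqn:bvp}. Near $M$ we have $\Delta_\phi=r^{-2}(\Delta+(2a+2)r\partial_r)$. Thus~\eqref{eqn:laplacian} and~\eqref{eqn:expansion} give
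\[ \Delta_\phi U=f_0+4\gamma d_\gamma^{-1}(P_{2\gamma}f)r^{2\gamma-2}+O(r^2) \]
for some $f_0\in C^\infty(M)$, and~\eqref{eqn:dtn} follows.

It remains to discuss uniqueness. Let $0<\nu<2$ and $D=\Delta+\frac{n^2}{4}-\nu^2$. We claim that if $D\varphi=0$ and $\varphi=o(r^{n/2-\nu})$, then $\varphi\in L^2$. By~\eqref{eqn:laplacian}, the functions
\[ b=Cr^{(n+\nu)/2}+\varepsilon\bigl(r^{n/2-\nu}+r^{n/2}\bigr), \qquad C,\varepsilon>0, \]
all satisfy $Db<0$ on a fixed collar $\{r\leq r_0\}$. So $\varphi/b$ has no positive maximum or negative minimum inside the collar, and it tends to zero at $M$. Choose $C$ with $|\varphi|\leq Cr^{(n+\nu)/2}$ on $\{r=r_0\}$. Then $|\varphi|\leq b$ on the collar, and letting $\varepsilon\to0$ proves the claim.

Let $W$ be the difference of two solutions of~\eqref{eqn:bvp}. Integrating $\partial_rW=o(r^{-m})$ shows that $\zeta=r^aW$ is $o(r^{n/2-(2-\gamma)})$, and hence also $o(r^{n/2-\gamma})$. Since $D_{a+2}D_a\zeta=0$ and $g_+$ has bounded geometry, interior estimates on unit balls give the same decay for $D_a\zeta$ and $D_{a+2}\zeta$. The claim applies to these functions with $\nu=2-\gamma$ and $\nu=\gamma$ respectively. If $\frac{n^2}{4}-(2-\gamma)^2\notin\spp$, both therefore vanish, and so does $4(\gamma-1)\zeta=D_{a+2}\zeta-D_a\zeta$.

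Conversely, an $L^2$ solution of $D_{a+2}\varphi=0$ lies in $r^{a+2}C^\infty(\oX)$ by~\cite{MM}, so $r^{-a}\varphi$ solves~\eqref{eqn:bvp} with $f=0$.
\end{proof}

\section{The adapted defining function}
\label{sec:adapted}

From now on $a\geq0$ and $J\geq0$. Taking logarithms allows us to treat $a>0$ and $a=0$ together. Define
\[ \mN(\psi)=\Delta\psi+n-a\left(1-|\nabla\psi|^2\right), \qquad\text{so that}\qquad D_ae^{a\psi}=ae^{a\psi}\mN(\psi) . \]

We first recall Lee's argument~\cite{Lee}. The maximum principle gives $V>0$, and the Bochner formula gives
\[ \Delta\left(V^2-|\nabla V|^2\right)=-2|\nabla^2V-Vg_+|^2\leq0 . \]
By~\eqref{eqn:V}, $V^2-|\nabla V|^2$ has boundary value $2J/n\geq0$. It is positive where $V$ attains its minimum, so it is positive throughout $X$. Thus $\ell=-\log V$ satisfies
\begin{equation}
\label{eqn:lee}
S:=1-|\nabla\ell|^2>0, \qquad \Delta\ell=-n-S, \qquad \mN(\ell)=-(a+1)S<0 .
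\end{equation}

If $a>0$, let $v$ solve~\eqref{eqn:poisson} with $f=1$. Since $D_ae^{a\ell}<0$ and $ve^{-a\ell}\to1$ at $M$, the strong maximum principle applied to $ve^{-a\ell}$ gives $v>0$. We put $w=a^{-1}\log v$. If $a=0$, we take $w$ from~\eqref{eqn:fg}. In both cases
\begin{equation}
\label{eqn:w}
\mN(w)=0, \qquad w=\log r-\frac{J}{4(\gamma-1)}r^2+\frac{Q_{2\gamma}}{d_\gamma}r^{2\gamma}+O(r^4) .
\end{equation}
The function $e^w$ is the adapted defining function of~\cite{CC}.

\subsection{Comparison with Lee's function}

\begin{prop}
\label{prop:barrier}
If $R_h\geq0$, then $w<\ell$ in $X$, and $Q_{2\gamma}<0$ at every zero of $R_h$. In particular, $R_h\geq0$ and $Q_{2\gamma}\geq0$ together imply $R_h>0$.
\end{prop}

\begin{proof}
Put $\rho=e^\ell$, $B=\rho^{2\gamma}+\rho^{2\gamma+1}$ and $\psi=\ell-\varepsilon B$. By~\eqref{eqn:lee},
\[ \Delta\rho^k+2a\lp\nabla\ell,\nabla\rho^k\rp=k\rho^k\bigl(k-2\gamma-(k+2a+1)S\bigr) . \]
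Since $\rho$ is bounded and $|\nabla\ell|<1$, we also have $|\nabla B|^2\leq C\rho^{2\gamma+1}$. Therefore, for small $\varepsilon>0$,
\begin{align*}
\mN(\psi)&=\mN(\ell)-\varepsilon\bigl(\Delta B+2a\lp\nabla\ell,\nabla B\rp\bigr)+a\varepsilon^2|\nabla B|^2\\
&\leq-(a+1-C\varepsilon)S-\varepsilon(2\gamma+1-C\varepsilon)\rho^{2\gamma+1}<0 .
\end{align*}
At an interior minimum of $\psi-w$ we would have $\nabla\psi=\nabla w$ and $\Delta\psi\geq\Delta w$, whence $\mN(\psi)\geq0$. So there is no such minimum. As $\psi-w\to0$ at $M$, we conclude that $\ell-w\geq\varepsilon B\geq\varepsilon\rho^{2\gamma}$.

If $J(q)=0$, then~\eqref{eqn:V} and~\eqref{eqn:w} give $(\ell-w)(r,q)=-d_\gamma^{-1}Q_{2\gamma}(q)r^{2\gamma}+O(r^4)$. Since $2\gamma<4$ and $\rho/r\to1$, this forces $Q_{2\gamma}(q)\leq-\varepsilon d_\gamma$.
\end{proof}

\subsection{The gradient estimate}
This subsection is needed only for Theorem~\ref{thm:positive}. Set
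\[ T=1-|\nabla w|^2, \qquad E=\nabla^2w-dw\otimes dw+g_+ . \]
Let $\dv_wY=e^{-2aw}\dv(e^{2aw}Y)$ and $\Delta_w=\dv_w\nabla$. The equation $\Delta w=-n+aT$ gives
\begin{equation}
\label{eqn:trace}
\Delta_ww=-2\gamma-aT, \qquad \tr E=(a+1)T,
\end{equation}
and $|E|^2=|\nabla^2w|^2+\lp\nabla w,\nabla T\rp-n+2aT+T^2$. The Bochner formula
\[ -\tfrac12\Delta T=|\nabla^2w|^2+a\lp\nabla w,\nabla T\rp-n(1-T) \]
can therefore be written
\begin{equation}
\label{eqn:T}
\Delta_wT-2\lp\nabla w,\nabla T\rp=-2T(2\gamma-T)-2|E|^2 .
\end{equation}

\begin{prop}
\label{prop:gradient}
If $R_h\geq0$, then $T>0$ in $X$.
\end{prop}

\begin{proof}
Fix $\theta\in(0,1)$ and put $\psi=(1-\theta)w+\theta\ell$. Then $\psi>w$, and $\mN(\psi)<0$ because $\mN$ is convex. We claim that
\[ \Phi(x,x'):=w(x')-\psi(x)-d(x,x')\leq0 \qquad\text{on $X\times X$.} \]

Suppose not. Since $w<\ell$ and $\ell$ is $1$-Lipschitz, $\Phi(x,x')\leq(\ell-\psi)(x)$, which tends to zero as $x\to M$. For $x$ in a compact set, $\Phi\to-\infty$ uniformly as $x'\to M$. So $\Phi$ attains a positive maximum at some $(x_0,x_1)$, and $x_0\neq x_1$ because $\psi>w$. Let $c\colon[0,L]\to X$ be a minimizing unit speed geodesic from $x_0$ to $x_1$. Among all curves $\tilde c$, it maximizes
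\[ w(\tilde c(L))-\psi(\tilde c(0))-\operatorname{length}(\tilde c) . \]
The first variation gives $\nabla\psi(x_0)=c'(0)$ and $\nabla w(x_1)=c'(L)$. These are unit vectors, so
\begin{equation}
\label{eqn:endpoints}
\Delta w(x_1)=-n, \qquad \Delta\psi(x_0)<-n .
\end{equation}
Sliding the endpoints along $c$ shows that $\nabla^2w(c',c')\leq0$ at $x_1$ and $\nabla^2\psi(c',c')\geq0$ at $x_0$. Let $e_1,\dotsc,e_n$ be a parallel orthonormal frame normal to $c$. The second variation along $\tilde c(t)=\exp_{c(t)}(\tau e^{-t}e_i)$ gives
\[ e^{-2L}\nabla^2w(e_i,e_i)\big|_{x_1}-\nabla^2\psi(e_i,e_i)\big|_{x_0}\leq\int_0^Le^{-2t}\bigl(1-\sec(e_i,c')\bigr)\,dt . \]
Summing, and using $\Ric(c',c')=-n$, we obtain
\[ e^{-2L}\Delta w(x_1)-\Delta\psi(x_0)\leq n\left(1-e^{-2L}\right) . \]
This contradicts~\eqref{eqn:endpoints} and proves the claim.

Letting $\theta\to0$ shows that $w$ is $1$-Lipschitz, so $0\leq T\leq1$. The right side of~\eqref{eqn:T} is then nonpositive. Since $T=1$ where $w$ attains its maximum, the strong maximum principle gives $T>0$.
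\end{proof}

\section{Positivity and the strong maximum principle}
\label{sec:positivity}

\subsection{Nonnegativity of $P_{2\gamma}$}
The interior part of the proof is the following pointwise inequality.

\begin{lem}
\label{lem:divergence}
Suppose $\Delta_wU=0$. Put $p=|\nabla U|^2$, $z=\lp\nabla U,\nabla w\rp$, $\xi=\nabla\log T$ and
\[ Z=\tfrac12\nabla p-p\,\xi+(n-1)\left(z\nabla U-\tfrac12p\nabla w\right)-(n+1)(\gamma-1)U\nabla U . \]
Then $\dv_wZ\geq\frac{7}{72}Tp$.
\end{lem}

\begin{proof}
Let $\eta=E(\nabla U,\nabla U)$, so that $\nabla^2w(\nabla U,\nabla U)=\eta+z^2-p$. The Bochner formula for $\Delta_w$ has curvature term $\Ric-2a\nabla^2w$. Together with~\eqref{eqn:trace}, \eqref{eqn:T} and $n=2a+2\gamma$, it gives
\begin{align*}
\dv_w\left(\tfrac12\nabla p\right)&=|\nabla^2U|^2-2\gamma p-2a(\eta+z^2),\\
\dv_w(p\,\xi)&=\lp\nabla p,\xi\rp-p|\xi|^2+2p\lp\xi,\nabla w\rp-2p\left(2\gamma-T+T^{-1}|E|^2\right),\\
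\dv_w\left(z\nabla U-\tfrac12p\nabla w\right)&=\eta+z^2+\left(\gamma-1+\tfrac a2T\right)p,\\
\dv_w(U\nabla U)&=p .
\end{align*}
Let $H=\nabla^2U-\xi\otimes\nabla U+\nabla w\otimes\nabla U-\nabla U\otimes\nabla w+zg_+$. Since $\Delta U=-2az$,
\[ |H|^2=|\nabla^2U|^2-\lp\nabla p,\xi\rp+p|\xi|^2-2p\lp\xi,\nabla w\rp+2(1-T)p+(n-1-4a)z^2 . \]
Combining these five identities yields
\[ \dv_wZ=|H|^2+2az^2+\frac{(n-1)a}{2}Tp+\frac{2p}{T}|E|^2+(2\gamma-1)\eta . \]
The first three terms are nonnegative, and the last two vanish where $p=0$. Where $p>0$, write $\eta=\kappa Tp$. Evaluating $E-\frac T3g_+$ on $\nabla U/|\nabla U|$ shows that $|E-\frac T3g_+|^2\geq(\kappa-\frac13)^2T^2$. By~\eqref{eqn:trace} and $n<2a+4$, this gives
\[ T^{-2}|E|^2\geq\kappa^2-\tfrac23\kappa+\tfrac23(a+1)-\tfrac n9\geq\kappa^2-\tfrac23\kappa+\tfrac29 . \]
Since $|2\gamma-\frac73|<\frac53$, we conclude that
\[ \dv_wZ\geq\left(2\kappa^2+\left(2\gamma-\tfrac73\right)\kappa+\tfrac49\right)Tp\geq\left(\tfrac49-\tfrac{25}{72}\right)Tp=\tfrac{7}{72}Tp . \qedhere \]
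\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
Proposition~\ref{prop:barrier} gives $J>0$. Given $f\in C^\infty(M)$, let $u$ solve~\eqref{eqn:poisson} and put $U=e^{-aw}u$. Then $\Delta_wU=0$, because $D_au=D_ae^{aw}=0$. By~\eqref{eqn:expansion} and~\eqref{eqn:w},
\begin{align*}
U&=f+\frac{\Delta_hf}{4(\gamma-1)}r^2+\frac{P_{2\gamma}f-aQ_{2\gamma}f}{d_\gamma}r^{2\gamma}+O(r^4),\\
T&=\frac{J}{\gamma-1}r^2-\frac{4\gamma Q_{2\gamma}}{d_\gamma}r^{2\gamma}+O(r^4) .
\end{align*}
Hence $p=r^2|\nabla f|_h^2+O(r^4)$, $z=O(r^2)$, and
\[ \lp\xi,r\partial_r\rp=2-\frac{8\gamma(\gamma-1)^2}{d_\gamma}\frac{Q_{2\gamma}}{J}r^{2\gamma-2}+o(r^{2\gamma-2}) . \]
The outward unit normal of $\{r\geq\varepsilon\}$ is $-r\partial_r$. The expansions above give
\[ \lp Z,-r\partial_r\rp=\frac{n+1}{4}\Delta_h(f^2)\,r^2+\frac{2\gamma(\gamma-1)(n+1)}{d_\gamma}\,\mathcal E\,r^{2\gamma}+o(r^{2\gamma}), \]
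where
\[ \mathcal E=fP_{2\gamma}f-aQ_{2\gamma}f^2-\frac{4(\gamma-1)}{n+1}\frac{Q_{2\gamma}}{J}|\nabla f|_h^2 . \]

Integrate Lemma~\ref{lem:divergence} over $\{r\geq\varepsilon\}$ against $e^{2aw}\dvol$. The induced measure on $\{r=\varepsilon\}$ is $\varepsilon^{-2\gamma}(1+O(\varepsilon^2))\dvol_h$. As $\Delta_h(f^2)$ has integral zero, it contributes only $O(\varepsilon^{4-2\gamma})$ to the flux. Letting $\varepsilon\to0$, we find $c=c(n,\gamma)>0$ such that
\begin{multline*}
\int_MfP_{2\gamma}f\,\dvol_h\geq\int_MQ_{2\gamma}\left(af^2+\frac{4(\gamma-1)}{(n+1)J}|\nabla f|_h^2\right)\dvol_h\\
+c\int_XT|\nabla U|^2e^{2aw}\dvol .
\end{multline*}
Thus $P_{2\gamma}\geq0$. If $P_{2\gamma}f=0$, then $U$ is constant because $T>0$, and so $f$ is constant. Finally, $P_{2\gamma}1=aQ_{2\gamma}$ vanishes identically if and only if $a=0$ or $Q_{2\gamma}\equiv0$.
\end{proof}

\subsection{The strong maximum principle}
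We use the theorem of Witten and Yau~\cite{WY} that the conformal boundary of a connected Poincar\'e--Einstein manifold is connected if it carries a representative of positive scalar curvature.

\begin{proof}[Proof of Theorem~\ref{thm:maximum}]
Proposition~\ref{prop:barrier} gives $J>0$, so $M$ is connected. For $t\geq0$ put $f_t=f+t$. Whenever $f_t>0$, the curvatures $J_t$ and $Q_{2\gamma,t}$ of $h_t=f_t^{2/a}h$ satisfy
\begin{align}
\label{eqn:Jt} af_t^{1+2/a}J_t&=-\Delta_hf_t+aJf_t-\frac{\gamma-1}{a}f_t^{-1}|\nabla f_t|_h^2,\\
\label{eqn:Qt} af_t^{(n-a)/a}Q_{2\gamma,t}&=P_{2\gamma}f+taQ_{2\gamma}\geq0 .
\end{align}
Let $I$ be the set of $t\geq0$ for which $f_t>0$ and $J_t>0$. It is open in $[0,\infty)$, and by~\eqref{eqn:Jt} it contains all large $t$.

Let $t$ lie in the closure of $I$. Then $f_t\geq0$, and $-\Delta_hf_t+aJf_t\geq0$ by~\eqref{eqn:Jt}. So either $f_t\equiv0$ or $f_t>0$. In the first case $0\leq P_{2\gamma}f=-taQ_{2\gamma}$, which forces $t=0$ and $f\equiv0$, contrary to assumption. Hence $f_t>0$, and $J_t\geq0$ by continuity. In view of~\eqref{eqn:Qt}, Proposition~\ref{prop:barrier} applied to $h_t$ gives $J_t>0$.

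Thus $I$ is closed, and so $0\in I$. Together with~\eqref{eqn:Qt} at $t=0$, this is the assertion.
\end{proof}

\end{document}
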